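# A central limit theorem for the entropy production of general quantum instruments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benoist, Cuneo, Jakšić and Pillet found a two-level instrument whose entropy production has non-Gaussian fluctuations. We treat all finite-dimensional instruments with ergodic statistics. The centered entropy production divided by $\sqrt T$ converges in law as soon as it is tight from below. If the two measures compared have the same support, the limit is a minimum of finitely many jointly Gaussian variables. In general it is a Brownian last-passage functional. Tightness is automatic for invertible instruments, for algebraic instruments, and for hidden Markov measures with equal supports, but it can fail. The proof also gives a limit law for products of finitely many invertible random matrices, with no algebraic hypothesis.

## 1. Introduction

### Setting

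An *instrument* on a finite alphabet $\mathcal A$ is a family $(\Phi_a)$ of completely positive maps on $\mathcal B(\mathcal H)$, $\dim\mathcal H<\infty$, whose sum $\Phi$ is unital, together with a state $\rho>0$ such that $\Phi^*[\rho]=\rho$. Its *unraveling* is the stationary measure
$$P(w)=\operatorname{tr}(\rho\,\Phi_w[1]),\qquad \Phi_w=\Phi_{w_1}\cdots\Phi_{w_T}.$$
A word $w$ is *$P$-admissible* if $P(w)>0$. For two unravelings $P,\widehat P$, the entropy production and its mean rate are
$$\sigma_T=\log\frac{P(\omega_1\cdots\omega_T)}{\widehat P(\omega_1\cdots\omega_T)},\qquad \mathrm{ep}=\lim_{T\to\infty}\frac{\mathbb E\sigma_T}{T},$$
where $\omega$ has law $P$. In the main example $\widehat P$ is the outcome reversal of $P$. We use the following conditions from [1].

- **(B0)** Every $P$-admissible word is $\widehat P$-admissible.
- **(B)** $P$ and $\widehat P$ have the same admissible words.
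- **(C)** There are $c,\tau>0$ such that any words $u,v$ can be joined by a word $\xi$, $|\xi|\le\tau$, with both $P(u\xi v)\ge cP(u)P(v)$ and $\widehat P(u\xi v)\ge c\widehat P(u)\widehat P(v)$.

Under (C), $P$ is ergodic and the pressure $e(\alpha)=\lim T^{-1}\log\mathbb E\,e^{-\alpha\sigma_T}$ exists.

### Previous results

The general theorem [1, Theorem 1.6], built on [2, 3], gives the law of large numbers for $\sigma_T$, the first-order Stein exponent and, under (C), large deviations. It contains no limit law. Limit laws are obtained in [1] in two special cases. Two-time measurement protocols give a Gaussian limit (Theorem 1.7). The Keep–Switch instrument gives $Z_1-|Z_2|$ with $Z_1,Z_2$ independent Gaussians (Theorem 2.10; see also Theorem 2.26). The sequel [4] concerns detailed balance. Gaussian limits for log-likelihoods are known for hidden Markov models under positivity assumptions [5], and for purifying quantum trajectories [6].

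For i.i.d. products of invertible matrices, limit laws for the logarithm of the norm are known in the following cases:

- strongly irreducible products and, more generally, reductive Zariski closure [7, 8], where maxima of Gaussians can occur (as already in [9]);
- a simple top Lyapunov exponent, by recent work of Barrientos and Malicet [10];
- certain triangular products, where Wiener functionals occur [11].

Limit theorems allowing singular matrices are known in dimension two [12] and in the strongly irreducible proximal case [13].

### New results

Call real random variables $Y_n$ *upper tight* if $\sup_n\operatorname{Prob}(Y_n>L\sqrt n)\to0$ as $L\to\infty$. Given a finite set $I$, a finite nonempty set $\mathcal C$ of finite sequences in $I$, and a centered, possibly degenerate Brownian motion $W=(W_i)_{i\in\{0\}\cup I}$, put
$$\Lambda(W)=\max_{(i_1,\dots,i_k)\in\mathcal C}\ \max_{0=t_0\le\dots\le t_k=1}\ \sum_{j=1}^k\big(W_{i_j}(t_j)-W_{i_j}(t_{j-1})\big).$$

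**Theorem A.** *Let $P,\widehat P$ be unravelings satisfying (B0), with $P$ ergodic.*

1. *If $\mathrm{ep}<\infty$, the following are equivalent:*
   - *(a) $T\,\mathrm{ep}-\sigma_T$ is upper tight;*
   - *(b) $\mathbb E|\sigma_T-T\,\mathrm{ep}|=O(\sqrt T)$;*
   - *(c) $(\sigma_T-T\,\mathrm{ep})/\sqrt T$ converges in law to a real random variable $Z$.*

   *Under (C) they are also equivalent to*
   - *(d) $e(\alpha)=-\alpha\,\mathrm{ep}+O(\alpha^2)$ as $\alpha\downarrow0$.*

2. *The limit has the form $Z=W_0(1)-\Lambda(W)$. Under (B) it has the form $Z=\min(G_1,\dots,G_k)$ with $(G_i)$ a centered Gaussian vector, and it is then Gaussian if and only if all the $G_i$ coincide.*

3. *We have $\mathrm{ep}<\infty$, and (a)–(c) hold, in each of these cases:*
   - *(i) the maps $\widehat\Phi_a$ are invertible;*
   - *(ii) the maps $\widehat\Phi_a$ have algebraic entries in some basis;*
   - *(iii) (B) holds, and each ergodic component of $\widehat P$ gives mass at least $e^{-C|w|}$ to each of its admissible words $w$.*

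Case (iii) includes every hidden Markov (PMP) measure $\widehat P$ satisfying (B). The Keep–Switch law is $\min(Z_1-Z_2,Z_1+Z_2)$, the case $k=2$.

**Corollary B.** *Let $s_T(\epsilon)=\min\{\widehat P(\mathcal T):\mathcal T\subset\mathcal A^T,\ P(\mathcal T)\ge1-\epsilon\}$, where $0<\epsilon<1$. If (c) holds and $z_\epsilon$ is the $\epsilon$-quantile of $Z$, then*
$$-\log s_T(\epsilon)=T\,\mathrm{ep}+z_\epsilon\sqrt T+o(\sqrt T).$$

Some tightness condition is needed.

**Proposition C.** *For a dense set of angles, the rotational instrument of [1] satisfies (B), (C) and $\mathrm{ep}<\infty$, but not (a).*

Theorem A rests on a result about arbitrary matrix products. Let $h$ denote the entropy rate of $P$.

**Theorem D.** *Let $P$ be an ergodic unraveling and $(A_a)$ complex square matrices. Put $F_T=\log\|A_{\omega_1}\cdots A_{\omega_T}\|$ and $\lambda=\lim\mathbb EF_T/T$. If $\lambda>-\infty$ and $F_T-T\lambda$ is upper tight, then for suitable $I,\mathcal C,W$,*
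$$T^{-1/2}\big(\log P(\omega_1\cdots\omega_T)+Th,\ F_T-T\lambda\big)\Rightarrow\big(W_0(1),\Lambda(W)\big).$$
*Both hypotheses hold if the $A_a$ are invertible. They also hold if the entries are algebraic and $A_w\neq0$ for all $P$-admissible $w$.*

In particular, $(F_T-T\lambda)/\sqrt T$ converges in law for every finitely supported random walk on $\mathrm{GL}_d(\mathbb C)$.

We first reduce to invertible matrices generating a connected algebraic group (§3). We then show that each irreducible block is almost additive and has a Gaussian limit (§§4–5), and reassemble the blocks (§6). The use of additivity defects follows Mathieu and Sisto [14]. The use of contracting elements in general position follows [15, 16, 13].

Throughout, $c,C$ are positive constants that may change, and $O_P(1)$ denotes a tight family.

## 2. Facts about instruments

In the norm induced by the operator norm, $\|\Phi_w\|=\|\Phi_w[1]\|$. Since $\rho>0$,
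$$c\|\Phi_w\|\le P(w)\le\|\Phi_w\|\le1,\qquad P(uv)\le C_0P(u)P(v).\tag{1}$$

Write $\Phi_a[X]=\sum K^*XK$ in Kraus form. The Kraus operators act completely reducibly. Indeed, if $\Pi$ is the orthogonal projection onto an invariant subspace, then $\Phi[1-\Pi]\le1-\Pi$. Both sides have the same trace against $\rho$, so they are equal. Thus $\Phi[\Pi]=\Pi$, and the orthogonal complement is invariant. Consequently every unraveling is a finite convex combination of unravelings of irreducible instruments, and these are ergodic [2].

An instrument is *primitive* if $\Phi^k[X]\to\operatorname{tr}(\rho X)1$ for all $X$. The convergence is then exponential, so by (1) its unraveling $Q$ satisfies
$$\sum_{|\xi|=k}Q(u\xi v)=Q(u)Q(v)\,(1+O(\theta^k))\tag{2}$$
uniformly in $u,v$, for some $\theta<1$. We write $k_0$ for a gap length for which the last factor is at least $1/2$. In particular, any two admissible words can be joined by a word of length $k_0$.

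For every unraveling there is a $q$ such that the law of its $q$-blocks dominates a positive multiple of a primitive unraveling. To see this, choose $q$ and a nonzero subspace invariant under the Kraus operators of $\Phi^q$, of least possible dimension. This subspace is a direct summand, and all powers of the restricted map are irreducible. By the Perron–Frobenius theory of positive maps [17], the restriction is primitive.

## 3. Reduction to a connected group

Let $P$ be an ergodic unraveling. Let the $A_a$ act on a normed space $E$, with $A_w\ne0$ for all $P$-admissible $w$. After rescaling, $\|A_a\|\le1$. Let $r\ge1$ be the least rank of $A_w$ over $P$-admissible $w$.

A *cover* is a primitive instrument $(\Psi_b)_{b\in\mathcal B}$, with unraveling $Q$, together with a map $\iota:\mathcal B\to\mathcal A^p$ such that $\iota_*Q\le CP$. Covers exist by §2. We put $A_b=A_{\iota(b)}$. The average of the $p$ shifts of $\iota_*Q$ is stationary and dominated by $CP$. Hence, by ergodicity,
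$$P\ \text{ is the average of the $p$ shifts of }\ \iota_*Q.\tag{3}$$

A *marker* is an admissible letter $\star\in\mathcal B$ such that $A_\star$ has rank $r$ and $\Psi_\star$ has the least nonzero rank among all $\Psi_w$. By (2) and (3), every $Q$-admissible word extends to an admissible word with these two properties. That word becomes a marker when we pass to blocks of its length.

If $u\star$ and $\star v$ are admissible, so is $u{\star}v$, because $\Psi_u$ is injective on the range of $\Psi_\star$.

A *bridge* is a $Q$-admissible word that begins and ends with $\star$; the word $\star$ counts as one. Let $V=\operatorname{Ran}A_\star$. For a bridge $w$, the matrix $A_w$ has rank $r$, so
$$A_w=g(w)A_\star\quad\text{with}\quad g(w)\in\mathrm{GL}(V),\quad\|g(w)\|\le1.$$
Gluing two bridges along a marker gives a bridge and multiplies the values of $g$. Thus these values form a semigroup $\Gamma$, whose Zariski closure $G$ in $\mathrm{GL}(V)$ is a group.

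**Lemma 1.** *The cover and the marker can be chosen so that $G$ is connected.*

*Proof.* We construct a new cover and marker whose group is conjugate to a subgroup of the identity component $G^0$. Descending chains of algebraic groups terminate, so this suffices.

Let $Z_1,\dots,Z_l$ be the irreducible components of the Zariski closure $Z$ of $\{(A_u,\Psi_u)\}$, where $u$ runs over all words in $\mathcal B$. For each $i$ and $b$, choose an index $i\cdot b$ with $Z_i\,(A_b,\Psi_b)\subset Z_{i\cdot b}$. Choose $Z_{i_0}$ containing the identity. Then $(A_u,\Psi_u)\in Z_{i_0\cdot u}$. Consider the open set
$$U=\{(M,\Xi)\in Z:\ \Psi_\star\Xi\Psi_\star\ne0,\ \det(A_\star M|_V)\ne0\}.$$
The point $(A_u,\Psi_u)$ lies in $U$ exactly when $\star u\star$ is admissible, and such points are dense in $U$. So $(M,\Xi)\mapsto A_\star M|_V$ maps $U$ into $G$, and maps each irreducible set $U\cap Z_i$ into a single component of $G$. Hence the class of $g(\star u\star)$ in $G/G^0$ equals $\chi(i_0\cdot u)$ for some function $\chi$.

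Define an automaton with state set $S=(G/G^0)\times\{1,\dots,l\}$ by
$$(c,i)\cdot b=(c,i\cdot b)\quad(b\ne\star),\qquad(c,i)\cdot\star=(c\chi(i),i_0).$$
Suppose it reads a bridge $w$ and is in the same state just before the first and the last letter. Then $g(w)\in G^0$.

Tensor the Hilbert space of the cover with $\mathbb C^S$, and define
$$\Psi'_{(s,b)}[X]=\Psi_b[X_{s\cdot b}]\otimes|s\rangle\langle s|,$$
where $X_s$ is the diagonal block of $X$ with index $s$. The sum of these maps is unital. Take an invariant state and restrict to its support. The partial trace of this state over $\mathbb C^S$ is invariant for the old cover, so by primitivity it is the old state. The new unraveling therefore has $\mathcal B$-marginal $Q$, and its $S$-coordinate follows the automaton.

Pass to a primitive component as in §2. This is again a cover. By ergodicity of $Q$, one of its admissible letters contains a symbol $(s,\star)$. Choose a new marker containing that symbol, and let $x{\star}y$ be its projection to $\mathcal B$.

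Every new bridge projects to $xwy$, where $w$ is an old bridge with $g(w)\in G^0$. Its matrix is $A_xg(w)A_\star A_y$. Since $A_xA_\star A_y$ has rank $r$, the map $A_x|_V$ conjugates $g(w)$ to the new value of $g$. ∎

Fix such a cover and marker. Let $\mathfrak A$ be the unital algebra spanned by $\Gamma$, and $d=\dim\mathfrak A$.

**Lemma 2.** *For each $N$ there are $\alpha_1,\dots,\alpha_N\in\Gamma$ and $\delta>0$ with the following property. For every $q$-linear map $\Theta$ from $\mathfrak A^q$ to a normed space,*
$$\|\Theta(\alpha_{k_1},\dots,\alpha_{k_q})\|\ge\delta^q\|\Theta\|$$
*for all but at most $qdN^{q-1}$ tuples $(k_1,\dots,k_q)$.*

*Proof.* As $G$ is an irreducible variety, $\Gamma$ is not contained in a finite union of proper subspaces of $\mathfrak A$. So we can choose the $\alpha_k$ inductively so that any $d$ of them form a basis. The case $q=1$ follows from equivalence of norms. The general case follows by induction, viewing $\Theta$ as a linear map with values in the $(q-1)$-linear maps. ∎

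For any admissible word $w$, let $g(w)$ be the value of $g$ on the bridge between its first and last markers. Put $g(w)=1$ if there is no marker. Then $g(uv)\in g(u)\Gamma g(v)$.

Let $\pi_1,\dots,\pi_m$ be the inequivalent irreducible representations of $\mathfrak A$. Each is a subquotient of $V$. With the subquotient norm, $\|\pi_i(x)\|\le\|x\|$. Define
$$f_V(w)=\log\|g(w)\|,\qquad f_i(w)=\log\|\pi_i(g(w))\|,\qquad f_0(w)=\log\|\Phi_{\iota(w)}\|.$$

A *weight* is a function $f$ from $Q$-admissible words to $(-\infty,0]$ that vanishes on the empty word and satisfies $f(uv)\le f(u)+f(v)$. The functions above are weights. Weights are *monotone*: extending a word cannot increase $f$.

Let $(\eta_t)_{t\in\mathbb Z}$ have law $Q$, and write $f(a,b)=f(\eta_{a+1}\cdots\eta_b)$. By Kingman's theorem, $f(0,n)/n$ converges almost surely to the *exponent* $\inf_n\mathbb Ef(0,n)/n$.

**Lemma 3.** *Let $n=\lfloor T/p\rfloor-1$. There is a coupling of $P$ and $Q$ under which*
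$$F_T=f_V(0,n)+O_P(1),\qquad\log P(\omega_1\cdots\omega_T)=f_0(0,n)+O_P(1).$$
*In particular, $f_V$ and $f_0$ have exponents $p\lambda$ and $-ph$.*

*Proof.* By (3), we can realize $\omega_1\cdots\omega_T$ as $x\,\iota(\eta_1\cdots\eta_n)\,y$ with $|x|,|y|<2p$. With probability tending to one, its matrix is $A_{x'}\,g(\eta_1\cdots\eta_n)\,A_\star A_{y'}$, where the lengths of $x',y'$ are tight. By minimality of $r$, the map $A_{x'}$ is injective on $V$ and $A_\star A_{y'}$ maps onto $V$. There are finitely many words of each length, so the first claim follows.

For the second, $P(xwy)\le P(w)$. For given lengths, the event $P(xwy)<\varepsilon P(w)$ has $P$-probability at most $\varepsilon|\mathcal A|^{4p}$. Now use (1). ∎

## 4. Subadditive functionals

For a real function $X$ on admissible words, define $X(a,b)$ as above, and put $X_n=X(0,n)$.

**Lemma 4.** *Work under any unraveling, and suppose that $X_n$ is upper tight.*

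1. *Suppose $X(a,b')\le X(a,b)+X(b,b')+R_{a,b,b'}$ for $a\le b\le b'$, where $R_{a,b,b'}\ge0$ and $\mathbb Ee^{R_{a,b,b'}}\le2$. Then $\sup_n\mathbb E\exp(sX_n^+/\sqrt n)<\infty$ for some $s>0$.*
2. *If $X$ is subadditive, this holds for every $s>0$. Moreover, for $1\le\ell\le n$,*
$$\mathbb E\max\{X^+(a,b):0\le a\le b\le n,\ b-a\le\ell\}\le C(n\ell)^{1/4}.\tag{4}$$

*Proof.* Put $m_n=\mathbb E\exp(sX_n^+/\sqrt n)$ with $s\le1/16$. For $n\ge4$, cut $(0,n]$ into four blocks of length $n'=\lfloor n/4\rfloor$ and a remainder. Then $X_n^+$ is at most the sum of the four block values of $X^+$, plus a variable $R'\ge0$ with $\mathbb Ee^{R'/4}\le C$. Apply Hölder's inequality with exponents $4,2,4$, together with (1) and $2/\sqrt n\le1/\sqrt{n'}$. This gives
$$m_n\le e^{sL}+C\operatorname{Prob}(X_n>L\sqrt n)^{1/4}\,m_{n'}^2 .$$
Choose $L$ so that the coefficient of $m_{n'}^2$ is at most $1/9$. Then choose $s$ so that $e^{sL}\le2$ and $m_1,m_2,m_3\le3$. By induction $m_n\le3$.

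If $X$ is subadditive, cutting into $k^2$ blocks and using (1) extends the bound from $s$ to $ks$. Also $\mathbb E(X_n^+)^4\le Cn^2$. So the maximum of $X^+$ over the dyadic intervals of length $2^j$ in $(0,n]$ has mean at most $C(n2^j)^{1/4}$. Every interval is a disjoint union of dyadic intervals, at most two of each length. Summing over $2^j\le\ell$ gives (4). ∎

We return to $Q$. The *defect* of a weight is $\Delta(a,b,b')=f(a,b)+f(b,b')-f(a,b')\ge0$. Call $f$ *local* if
$$Q\big(\Delta(a,0,b)>C\ell+|f(-\ell,\ell)|\big)\le Ce^{-c\ell}\qquad(a\le0\le b,\ \ell\ge1).\tag{5}$$
Nonnegative linear combinations of local weights are local.

Let $f$ be local with finite exponent $\mu$, and put $X(w)=f(w)-\mu|w|$. Then $\mathbb EX_n\ge0$ and $\mathbb E|f(0,n)|\le|\mu|n$. Take $\ell=\lceil\sqrt t\,\rceil$ in (5) and use Markov's inequality. Uniformly over all defects, $t\ge1$ and $0\le k\le n$, we obtain
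$$Q(\Delta>t)\le Ct^{-1/2},\qquad Q(|X_n-X_{n-k}|>t)\le C(t^{-1/2}+k/t).\tag{6}$$
The second bound uses $X_n-X_{n-k}=X(n-k,n)-\Delta(0,n-k,n)$. It holds equally when the $k$ letters are removed on the left.

**Lemma 5.** *If $f$ is local and $\mathbb Ef(0,n)^4\le Cn^4$, then its exponent is finite and $X_n$ is upper tight.*

*Proof.* Finiteness is clear. Taking $\ell=\lceil t^{1/4}\rceil$ in (5) gives $Q(\Delta>t)\le Ct^{-3}$, so the defects are bounded in $L^2$. Hence
$$\mathbb EX_n=\sum_{j\ge0}2^{-j-1}\,\mathbb E\Delta(0,2^jn,2^{j+1}n)\le C.$$
Let $S_j$ be the largest standard deviation of $X_n$ for $n\le2^j$. In $L^2$, $X_{n+n'}$ is within $Cj$ of $X_{(n-j)^+}+X(n,n+n')$. By (2), these two terms have correlation $O(\theta^j)$. So $S_{j+1}\le\sqrt2(1+C\theta^j)S_j+Cj$, which gives $S_j\le C2^{j/2}$. ∎

The weight $f_0$ satisfies these hypotheses. Indeed, under $P$ and for fixed lengths,
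$$\mathbb E\,\frac{P(u)P(v)}{P(uv)}\le1,\qquad P\big(-\log P(w)>|w|\log|\mathcal A|+t\big)\le e^{-t}.\tag{7}$$
With (1) and $\iota_*Q\le CP$, these give locality and the fourth moment bound.

The next result assumes no second moment.

**Proposition 6.** *If $f$ is local with finite exponent and $X_n$ is upper tight, then $X_n/\sqrt n\Rightarrow\mathcal N(0,v)$ for some $v\ge0$. For finitely many such weights, the convergence is joint and the limit is jointly Gaussian.*

*Proof.* For $0<\alpha\le1$ put $M_n(\alpha)=\mathbb Ee^{\alpha X_n}\ge1$ and $L_n=\log M_n$. Fix $S\ge1$; constants may depend on $S$. By Lemma 4, the variables $e^{\alpha X_n}$ with $n\le S\alpha^{-2}$ are bounded in $L^4$.

*Step 1: approximate linearity.* Let $n+n'\le S\alpha^{-2}$ and $k=\min(n,\lceil\alpha^{-1/4}\rceil)$. By (6), both $X_n-X_{n-k}$ and $X_{n+n'}-X_{n-k}-X(n,n+n')$ are $O(\alpha^{-1/2})$ outside an event of probability $O(\alpha^{1/4})$. By Cauchy–Schwarz, dropping these differences changes the exponential moments by $O(\alpha^{1/8})$. Factorizing by (2), we obtain
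$$|L_{n+n'}(\alpha)-L_n(\alpha)-L_{n'}(\alpha)|\le\varepsilon:=C\alpha^{1/8}.$$

It follows that $u_n=L_n-nL_N/N$ satisfies $|u_n|\le3\varepsilon$ for $n\le N\le S\alpha^{-2}$. Indeed, let $u=\max_{n\le N}|u_n|$ be attained at $n$. Since $u_N=0$, the index $j=\min(n,N-n)$ has $|u_j|\ge u-\varepsilon$. Therefore $u\ge|u_{2j}|\ge2u-3\varepsilon$.

Put $R(\alpha)=L_N(\alpha)/(N\alpha^2)$ with $N=\lfloor\alpha^{-2}\rfloor$. Then $0\le R\le C$, and
$$L_n(\alpha)=n\alpha^2R(\alpha)+O(\alpha^{1/8})\qquad(n\le S\alpha^{-2}).\tag{8}$$
Jensen's inequality with $\alpha=n^{-8/15}$ now gives
$$0\le\mathbb EX_n\le L_n(\alpha)/\alpha\le Cn^{7/15}.\tag{9}$$

*Step 2: $R$ has a limit at $0$.* Let $\psi(x)=(e^x-1-x)/x^2=\int_0^1(1-s)e^{sx}\,ds$. This function is increasing, and $\psi(x)-\psi(0)\le xe^x$ for $x\ge0$.

Take $n=\lfloor\alpha^{-2+1/30}\rfloor$ and $\beta\in[\alpha/2,\alpha]$. By (8), $L_n(\beta)=O(\alpha^{1/30})$, so $M_n(\beta)-1=L_n(\beta)+O(\alpha^{1/15})$. By (9), $\beta\,\mathbb EX_n=O(\alpha^{1/15})$. Dividing by $n\beta^2\asymp\alpha^{1/30}$, we get
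$$R(\beta)=n^{-1}\mathbb E[X_n^2\psi(\beta X_n)]+O(\alpha^{1/30}).$$
Where $X_n<0$ we have $\psi(\alpha X_n)\le\psi(\beta X_n)$. Hence, by Lemma 4,
$$R(\alpha)-R(\beta)\le\frac\alpha n\,\mathbb E\big[(X_n^+)^3e^{\alpha X_n^+}\big]+C\alpha^{1/30}\le C\alpha^{1/60}.$$
Summing over dyadic scales gives $R(\beta)\ge R(\alpha)-C\alpha^{1/60}$ for all $\beta\le\alpha$. So $R(\alpha)$ tends to a limit $v/2$ as $\alpha\downarrow0$.

*Step 3: conclusion.* By (8), $\mathbb E\exp(sX_n/\sqrt n)\to e^{vs^2/2}$ for every $s>0$. The sequence $X_n/\sqrt n$ is tight, because $\mathbb E|X_n|\le2\mathbb EX_n^+\le C\sqrt n$. By uniform integrability, every subsequential limit $Y$ has $\mathbb Ee^{sY}=e^{vs^2/2}$ for $s>0$. This identity extends to $\operatorname{Re}s>0$ by analyticity, and to the imaginary axis by continuity. So $Y\sim\mathcal N(0,v)$.

For several weights, apply this result to their nonnegative linear combinations. A subsequential limit vector has Gaussian marginals, so its Laplace transform is entire. On the positive orthant this transform is the exponential of a quadratic form that does not depend on the subsequence. The joint claim follows. ∎

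## 5. Irreducible blocks are local

**Proposition 7.** *Each $f_i$, $1\le i\le m$, is local.*

*Proof.* Write $\pi=\pi_i$ and $f=f_i$.

*Step 1: bridges that prevent cancellation.* Let $\mathcal S$ be the norm closure of $\mathbb C\pi(\Gamma)$; it is a semigroup. Choose $z\in\mathcal S$ of norm one and of least nonzero rank $q$. By compactness, the $q$-th singular value of any element of $\mathcal S$ is at least a constant times its norm. Applied to $xz$ with $x\in\mathcal S$, this shows $\|xv\|\ge c_1\|xz\|\|v\|$ for all $v\in\operatorname{Ran}z$. Thus
$$\|xzy\|\ge c_1\|xz\|\,\|zy\|\qquad(x,y\in\mathcal S).\tag{10}$$

Fix $N>12C_0d$, where $C_0$ is the constant in (1) for $Q$, and take the $\alpha_k$ from Lemma 2. By Burnside's theorem, $\pi(\mathfrak A)$ is a full matrix algebra. So the linear map $a\mapsto x\pi(a)z$ has norm at least $c\|x\|$. By Lemma 2 there is $\delta'>0$ such that, for each $x$,
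$$\|x\pi(\alpha_k)z\|\ge\delta'\|x\|$$
for all but at most $d$ indices $k$. Call the exceptions *left-bad for $x$*. Likewise $\|z\pi(\alpha_k)y\|\ge\delta'\|y\|$ except for at most $d$ indices, which we call *right-bad for $y$*.

Choose $\gamma\in\Gamma$ such that a scalar multiple of $\pi(\gamma)$ is within $c_1\delta'^2/2$ of $z$. Choose bridges $s_k$ with $g(s_k)=\alpha_k\gamma\alpha_k$. If $x,y\in\pi(\Gamma)$ and $k$ is neither left-bad for $x$ nor right-bad for $y$, then (10) gives
$$\|x\,\pi(g(s_k))\,y\|\ge c\|x\|\|y\|.\tag{11}$$

*Step 2: such a bridge occurs in a given window.* Let $(t,t+\ell]\subset(a,b]$. We claim that, with probability at least $1-Ce^{-c\ell}$,
$$f(a,b)\ge f(a,t+\ell)+f(t,b)-C.\tag{12}$$

Give mass $1/Q(s_k)$ to each occurrence of $s_k$ on an interval $(j,j']$ inside the window. Call the occurrence left-bad if $k$ is left-bad for $x=\pi(g(\eta_{a+1}\cdots\eta_j\star))$. Call it right-bad if $k$ is right-bad for $y=\pi(g(\star\eta_{j'+1}\cdots\eta_b))$. Note that $x$ depends only on the letters up to $j$, and $y$ only on those after $j'$. By (2) and (1):

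- given the letters up to $j-k_0$, the occurrences starting at $j$ have expected total mass at least $N/2$, except for boundedly many $j$ near the end of the window;
- given the letters up to $j$, the left-bad occurrences starting at $j$ have expected total mass at most $C_0d$;
- given the letters after $j'$, the right-bad occurrences ending at $j'$ have expected total mass at most $C_0d$.

Split the positions into residue classes modulo $k_0+\max_k|s_k|$. Apply Azuma's inequality in each class, forward in time for the first two sums and backward for the third. Outside an event of probability $Ce^{-c\ell}$, the total mass is at least $N\ell/3$ and the bad mass is at most $4C_0d\ell<N\ell/3$. So some occurrence is not bad. For it, (11) gives $f(a,b)\ge f(a,j+1)+f(j'-1,b)-C$, and monotonicity gives (12).

*Step 3.* Let $a\le0\le b$. Outside an event of probability $Ce^{-c\ell}$,
$$f(a,b)\ge f(a,\ell)+f(0,b)-C,\qquad f(a,\ell)\ge f(a,0)+f(-\ell,\ell)-C.$$
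The first inequality is (12) if $b\ge\ell$, and follows from monotonicity otherwise. The second is (12) if $a\le-\ell$, and follows from monotonicity otherwise. Together they give (5). ∎

## 6. Proof of Theorem D

By Wedderburn's principal theorem, $\mathfrak A=\mathfrak S\oplus J$. Here $J$ is the radical, $J^r=0$, and $\mathfrak S$ is a semisimple unital subalgebra. Let $\varepsilon_i$ be the central idempotent of $\mathfrak S$ corresponding to $\pi_i$. Call $(i_1,\dots,i_k)$ a *chain* if
$$\varepsilon_{i_1}\mathfrak A\,\varepsilon_{i_2}\cdots\mathfrak A\,\varepsilon_{i_k}\ne0.$$
Deleting or duplicating an entry of a chain gives a chain. A chain changes value at most $r-1$ times, since $\varepsilon_i\mathfrak A\varepsilon_j\subset J$ for $i\ne j$.

**Lemma 8.** *For each chain $(i_1,\dots,i_K)$ there is $c>0$ such that, for all $x_1,\dots,x_K\in\mathfrak A$, the multilinear map $\Theta(a_0,\dots,a_K)=a_0x_1a_1\cdots x_Ka_K$ satisfies*
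$$\|\Theta\|\ge c\prod_j\|\pi_{i_j}(x_j)\|.$$

*Proof.* Put $J^0=\mathfrak A$. Choose $b_j\in J^{d_j}$ such that $y=\varepsilon_{i_1}b_1\cdots\varepsilon_{i_K}b_K\ne0$ and $\sum d_j$ is maximal.

Let $E_{uv}$ be matrix units of $\varepsilon_{i_j}\mathfrak S$. Let $\zeta_j$ be an entry of $\pi_{i_j}(x_j)$ of largest modulus, at position $(u,v)$. Then
$$\sum_lE_{lu}x_jE_{vl}=\zeta_j\varepsilon_{i_j}+\nu_j,\qquad\nu_j\in\varepsilon_{i_j}J.$$
Expand $\prod_j\big((\zeta_j\varepsilon_{i_j}+\nu_j)b_j\big)$. By maximality of $\sum d_j$, every term containing some $\nu_j$ vanishes. So the product equals $\zeta_1\cdots\zeta_K\,y$. It is also a sum of boundedly many values of $\Theta$ at bounded arguments. ∎

Assume $\lambda>-\infty$. Put $X_i(w)=f_i(w)-p\lambda|w|$ for $i\in\{1,\dots,m,V\}$, and $X_0(w)=f_0(w)+ph|w|$. For $1\le i\le m$ we have $f_i\le f_V$, so the exponent of $f_i$ is at most $p\lambda$. Let $I$ be the set of these $i$ for which equality holds. Let $\mathcal C$ be the set of chains in $I$ of length at most $r$.

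**Proposition 9.** *If $X_i(0,n)$ is upper tight for $1\le i\le m$, then $I\neq\emptyset$ and, for some Brownian motion $W$,*
$$n^{-1/2}\big(X_0(0,n),X_V(0,n)\big)\Rightarrow\big(W_0(1),\Lambda(W)\big).$$

*Proof.* Fix $K>r$. Put $n_j=\lfloor jn/K\rfloor$ and call the intervals $(n_{j-1},n_j]$ *cells*.

By Lemma 5 and Propositions 6 and 7, the vector $(X_i(0,n)/\sqrt n)_{i\in\{0\}\cup I}$ has a centered Gaussian limit. Let $W$ be the Brownian motion with that covariance. By (6), removing $\lceil n^{1/4}\rceil$ letters from each cell changes the cell values by $o(\sqrt n)$ in probability. After this removal the cells are asymptotically independent by (2). So the normalized cell values converge jointly to the increments of $W$.

Let $Y_{n,K}$ be the maximum of $\sum_{j=1}^KX_{i_j}(n_{j-1},n_j)$ over chains $(i_1,\dots,i_K)$ in $I$; we show below that $I\ne\emptyset$. Using (6) also for $X_0$,
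$$n^{-1/2}\big(X_0(0,n),Y_{n,K}\big)\Rightarrow\big(W_0(1),\Lambda_K(W)\big).$$
Here $\Lambda_K$ is $\Lambda$ with the times restricted to $K^{-1}\mathbb Z$, and $\Lambda_K(W)\to\Lambda(W)$ almost surely. It remains to prove that, for every $\epsilon>0$,
$$\lim_{K\to\infty}\limsup_{n\to\infty}Q\big(|X_V(0,n)-Y_{n,K}|>\epsilon\sqrt n\big)=0.\tag{13}$$

*Upper bound.* Write $g(\eta_1\cdots\eta_n)$ as the product of the values of $g$ between consecutive markers. Split each factor according to $\mathfrak S\oplus J$ and expand. A nonzero term has at most $r-1$ factors from $J$, each of bounded norm, so there are at most $(n+1)^r$ nonzero terms. Decompose each run of $\mathfrak S$-factors by the $\varepsilon_i$; only chains contribute. Placing a cut point at the first marker of each $J$-factor, we obtain
$$X_V(0,n)\le C\log(n+1)+\max\sum_{j=1}^kX_{i_j}(a_{j-1},a_j).\tag{14}$$
The maximum is over all chains of length $k\le r$ and all $0=a_0\le\dots\le a_k=n$.

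Split each $(a_{j-1},a_j]$ into whole cells, which we label $i_j$, and at most two shorter intervals. At most $r-1$ cells remain unlabelled. Let $H_{n,K}$ be the largest value of any $X_i^+$ on a subinterval of a cell. By (4), $\mathbb EH_{n,K}\le CK^{-1/4}\sqrt n$ for $n\ge K$. By subadditivity, each sum in (14) is at most $2rH_{n,K}$ plus the sum over the labelled cells.

For $i\notin I$, the value of $X_i$ on a cell, divided by $n$, converges in probability to a limit in $[-\infty,0)$. All other terms are upper tight, and $X_V(0,n)/n\to0$. So with probability tending to one, the maximizer in (14) has all its cell labels in $I$. In particular $I\ne\emptyset$.

Give each unlabelled cell the label of the preceding labelled cell, or of the first labelled cell if none precedes it. This yields a chain of length $K$ in $I$. Hence, with probability tending to one,
$$X_V(0,n)\le Y_{n,K}+2rH_{n,K}+r\max_{i\in I,\,j}|X_i(n_{j-1},n_j)|+C\log(n+1).$$
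The last maximum, divided by $\sqrt n$, converges in law to the largest absolute grid increment of $(W_i)_{i\in I}$. This tends to $0$ as $K\to\infty$, which proves the upper half of (13).

*Lower bound.* Fix a chain $(i_1,\dots,i_K)$ in $I$ and an integer $N$. Take $\alpha_k,\delta$ from Lemma 2 and bridges $s_k$ with $g(s_k)=\alpha_k$. Let $M\ge\max_k|s_k|$ and let $n$ be large.

A *configuration* consists of an occurrence of some $s_{k_j}$ on $(t_j,t_j+|s_{k_j}|]$ for each $j=0,\dots,K$. We require $t_0\in[-M,0)$ and $t_j\in[n_j,n_j+M)$ for $j\ge1$. Give it mass $\prod_jQ(s_{k_j})^{-1}$. By the ergodic theorem and stationarity, the total mass is at least $(NM/2)^{K+1}$ with probability tending to one as $M\to\infty$, uniformly in $n$.

A configuration spans a word $s_{k_0}u_1s_{k_1}\cdots u_Ks_{k_K}$. The value of $g$ on this word is $\Theta(\alpha_{k_0},\dots,\alpha_{k_K})$, where $\Theta$ is as in Lemma 8 with $x_j=g(\star u_j\star)$. Call the configuration *bad* if this value has norm less than $\delta^{K+1}\|\Theta\|$.

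For given $u_1,\dots,u_K$, at most $(K+1)dN^K$ tuples $(k_j)$ are bad. There are $M$ values of $t_0$ and at most $3M$ values of each $|u_j|$. By (1), the expected bad mass is therefore at most
$$M(3M)^KC_0^{2K}(K+1)dN^K.$$
By Markov's inequality, the probability that every configuration is bad is at most $C_K/N$ plus a term tending to $0$ as $M\to\infty$. It can thus be made arbitrarily small.

If some configuration is not bad, Lemma 8 and monotonicity give
$$f_V(0,n)\ge\sum_jf_{i_j}(\star u_j\star)-C_{K,N}\ge\sum_jf_{i_j}(n_{j-1}-M,\,n_j+M)-C_{K,N}.$$
By (6), the enlargements by $M$ cost $O_P(1)$. There are finitely many chains of length $K$, so $X_V(0,n)\ge Y_{n,K}-O_P(1)$ for each $K$. This completes the proof of (13). ∎

**Proof of Theorem D.** If $\lambda>-\infty$, then $A_w\neq0$ for admissible $w$, so §3 applies. If $F_T-T\lambda$ is upper tight, so is $X_V(0,n)$ by Lemma 3. Hence so is each $X_i(0,n)\le X_V(0,n)$. Proposition 9 and Lemma 3 give the convergence, with $W$ replaced by $W/\sqrt p$.

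In the two special cases we claim that $\|\wedge^rA_w\|\ge e^{-C|w|}$ for $P$-admissible $w$. For invertible matrices, $\wedge^r$ is the determinant and this is clear. In the algebraic case, choose an integer $q\ge1$ such that the entries of all $q\wedge^rA_a$ are integers of a fixed number field. A nonzero entry of $q^{|w|}\wedge^rA_w$ has field norm of modulus at least $1$, and all its conjugates have modulus at most $e^{C|w|}$. The claim follows.

Thus $\lambda>-\infty$. For bridges, $\wedge^rA_w=\det g(w)\wedge^rA_\star$, so $|\det g(w)|\ge e^{-C|w|}$. Each eigenvalue of $g(w)$ has modulus at most $1$, hence at least $|\det g(w)|$. Therefore $f_i(w)\ge-C|w|$ for $1\le i\le m$. By Proposition 7 and Lemma 5, each $f_i$ centered by its own exponent is upper tight. That exponent is at most $p\lambda$, so $X_i(0,n)$ is upper tight. Proposition 9 and Lemma 3 finish the proof. ∎

## 7. Proof of Theorem A

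Take $A_a=\widehat\Phi_a$. By (1), $\mathrm{ep}=-h-\lambda$, and when this is finite,
$$\sigma_T-T\,\mathrm{ep}=\big(\log P(\omega_1\cdots\omega_T)+Th\big)-(F_T-T\lambda)+O(1).\tag{15}$$
The first bracket divided by $\sqrt T$ is always tight, by Theorem D applied to identity matrices.

### The equivalences

By (15), condition (a) says that $F_T-T\lambda$ is upper tight. Theorem D then gives (c), with $Z=W_0(1)-\Lambda(W)$. Under (a), the functions $\log\|\Phi_w\|+h|w|$ and $\log\|A_w\|-\lambda|w|$ are subadditive, are upper tight under $P$, and have nonnegative mean. Lemma 4 gives (b). Each of (b) and (c) clearly implies (a). Cases (i) and (ii) of part 3 also follow from Theorem D.

Assume (C), and put $Z_T=\mathbb Ee^{-\alpha\sigma_T}$ for $\alpha\in[0,1]$. By (1), $Z_{T+S}\le CZ_TZ_S$. By (C), $\sum_{k\le\tau}Z_{T+S+k}\ge cZ_TZ_S$. By Hölder's inequality, $Z_{T+1}\le Z_T$. Hence
$$|\log Z_T-Te(\alpha)|\le C\quad\text{uniformly in }T\text{ and }\alpha\in[0,1].\tag{16}$$
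If (d) holds, (16) with $\alpha=T^{-1/2}$ bounds $\mathbb E\exp((T\,\mathrm{ep}-\sigma_T)/\sqrt T)$, which gives (a).

Conversely, assume (a). By (7), Lemma 4(1) applies to $-\log P(w)-h|w|$. Lemma 4(2) applies to $F_T-T\lambda$. By Cauchy–Schwarz, $\mathbb E\exp(s(T\,\mathrm{ep}-\sigma_T)/\sqrt T)$ is bounded for some $s\in(0,1)$. By (16), $e(\alpha)+\alpha\,\mathrm{ep}\le C\alpha^2$ at the points $\alpha=s/\sqrt T$. The left side is convex, nonnegative by Jensen's inequality, and zero at $0$. So it is nondecreasing on $[0,1]$, and (d) follows.

### The limit under (B)

Now $A_w\ne0$ exactly when $w$ is $P$-admissible. Put $x_\star=\iota(\star)$. For a word $\xi$ in $\mathcal A$, put $\gamma_\xi=A_\star A_\xi|_V$. This operator is invertible if $x_\star\xi x_\star$ is admissible, and zero otherwise. Since $\gamma_\xi\gamma_{\xi'}=\gamma_{\xi x_\star\xi'}$, the nonzero $\gamma_\xi$ and the identity form a semigroup $\widetilde\Gamma\supset\Gamma$. Let $\widetilde G$ be its Zariski closure in $\mathrm{GL}(V)$.

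By (3) and (2), each admissible $x_\star\xi x_\star$ extends to the image $x_\star u\,x_\star\xi x_\star\,v\,x_\star$ of a bridge, with $u,v$ of bounded length. Thus $\gamma_u\gamma_\xi\gamma_v\in\Gamma$, and $\widetilde\Gamma$ lies in finitely many two-sided translates of $G$. So $\dim\widetilde G=\dim G$, and $G$ is the identity component of $\widetilde G$.

The map $X\mapsto K^*XK$ has trace $|\operatorname{tr}K|^2$. Therefore
$$\operatorname{Tr}(A_wA_\xi)=\sum_{K,K'}|\operatorname{tr}(K'K)|^2,$$
where $K$ and $K'$ run over the products of Kraus operators along $w$ and $\xi$. By §2, the unital algebra generated by the Kraus operators is semisimple, so its trace form is nondegenerate. This algebra is spanned by products of length at most some $k_1$. Hence
$$\sum_{|\xi|\le k_1}\operatorname{Tr}(A_wA_\xi)\ge c\sum_K\|K\|^2\ge c\|A_w\|.$$

Apply this to $A_w=\gamma A_\star$ with $\gamma\in\widetilde\Gamma$. Then $\|A_w\|\asymp\|\gamma\|$ and $\operatorname{Tr}(A_wA_\xi)=\operatorname{tr}(\gamma\gamma_\xi)$. The last trace is the sum of the traces on the composition factors $\widetilde\pi_l$ of $V$ under $\widetilde G$. Giving these the subquotient norms, we obtain
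$$\|\gamma\|\le C\max_l\|\widetilde\pi_l(\gamma)\|\qquad(\gamma\in\widetilde\Gamma).\tag{17}$$
By Clifford's theorem, each $\widetilde\pi_l|_G$ is a direct sum of irreducible representations, which are conjugate under $\widetilde G$. These are among the $\pi_i$. So $f_V=\max_{1\le i\le m}f_i+O(1)$. Under (a), Propositions 6 and 7, Lemma 3 and (15) now give
$$Z=\min_{i\in I}G_i,\qquad G_i=W_0(1)-W_i(1).$$

The lower tail of $Z$ is within a factor $|I|$ of the lower tail of the $G_i$ with the largest variance. If $Z$ is Gaussian, this forces $\mathbb EZ=0$. Then each $G_i-Z\ge0$ has mean zero, so all the $G_i$ coincide. The converse is trivial. This proves part 2.

### Case (iii)

Decompose $\widehat P$ into its irreducible components. A component that misses some $P$-admissible word gives mass zero to $\omega_1\cdots\omega_T$ for all large $T$, $P$-almost surely. Up to $O(1)$, $\log\widehat P$ is then the maximum of the logarithms of the remaining components. So it suffices to prove upper tightness when $\widehat\Phi$ is irreducible, (B) holds, and $\|A_w\|\ge e^{-C|w|}$ on admissible words. Clearly $\lambda>-\infty$.

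By [1, Proposition 1.1], irreducibility implies that any $u,v$ can be joined by a word $\xi$ of bounded length with $\widehat P(u\xi v)\ge c\widehat P(u)\widehat P(v)$. Thus for all $\gamma,\gamma'\in\widetilde\Gamma$ there is $\xi$ with $\|\gamma\gamma_\xi\gamma'\|\ge c\|\gamma\|\|\gamma'\|$.

It follows that (17) holds with a single factor $\widetilde\pi$. Otherwise, for any $\epsilon>0$ and each $l$, we could choose $\gamma^{(l)}\in\widetilde\Gamma$ with $\|\widetilde\pi_l(\gamma^{(l)})\|\le\epsilon\|\gamma^{(l)}\|$. Join these elements as above. The product has norm at least $c\prod_l\|\gamma^{(l)}\|$, while its image under every $\widetilde\pi_l$ has norm at most $\epsilon\prod_l\|\gamma^{(l)}\|$. For small $\epsilon$ this contradicts (17).

Let $O$ index the constituents of $\widetilde\pi|_G$. Then
$$\|\gamma\|\le C\max_{j\in O}\|\pi_j(\gamma)\|\qquad(\gamma\in\widetilde\Gamma\cap G).\tag{18}$$
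By density, for each coset $\kappa\in\widetilde G/G$ we can fix $x_\kappa\in\widetilde\Gamma\cap\kappa$ and $y_\kappa\in\widetilde\Gamma\cap\kappa^{-1}$. Given a bridge $w$, put
$$\gamma=\prod_\kappa y_\kappa\,g(w)\,x_\kappa\in\widetilde\Gamma\cap G.$$
This element comes from an admissible word of length $O(|w|)$, so $\|\gamma\|\ge e^{-C|w|}$.

Fix $i\in O$. For each $j\in O$ there is $\kappa$ such that $\pi_j(x_\kappa^{-1}\,\cdot\,x_\kappa)$ is equivalent to $\pi_i$. The corresponding factor of $\pi_j(\gamma)$ has norm at most $C\|\pi_i(g(w))\|$, and the other factors have norm at most $1$. By (18), $\|\gamma\|\le C\|\pi_i(g(w))\|$. Hence $f_i(w)\ge-C|w|$ for all $i\in O$.

By Proposition 7 and Lemma 5, $X_i(0,n)$ is upper tight for $i\in O$. By (18), so is $X_V(0,n)$. Lemma 3 and (15) give (a). ∎

## 8. Proofs of Corollary B and Proposition C

**Proof of Corollary B.** The variable $Z$ is a continuous function of a Gaussian process, so its support is an interval. Hence $\operatorname{Prob}(Z\le z)<\epsilon$ for $z<z_\epsilon$, and $\operatorname{Prob}(Z<z)>\epsilon$ for $z>z_\epsilon$. Put $x=T\,\mathrm{ep}+z\sqrt T$.

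If $z<z_\epsilon$, the test $\{\sigma_T>x\}$ is allowed for large $T$, and its $\widehat P$-mass is at most $e^{-x}$. If $z>z_\epsilon$, then for large $T$ every allowed test satisfies
$$\widehat P(\mathcal T)\ge e^{-x}\big(P(\sigma_T<x)-\epsilon\big)\ge ce^{-x}.$$
Let $z\to z_\epsilon$. ∎

**Proof of Proposition C.** The rotational instrument has alphabet $\{0,1,2,3\}$ and an irrational parameter $\vartheta\in[0,2)$, called $\Delta$ in [1]. The measure $\widehat P$ is its outcome reversal. We use these facts from [1, §5].

- Conditions (B) and (C) hold.
- $P(u3v)=\frac13P(u)P(v)$ for all words $u,v$, and likewise for $\widehat P$.
- $\widehat P(12^n1)=288^{-1}3^{-n}\sin^2(n\pi\vartheta)$.
- For admissible $w$, $\widehat P(w)\ge e^{-C|w|}\prod\sin^2(n\pi\vartheta)$, the product running over all occurrences in $w$ of words $12^n1$ with $n\ge1$.

The map $\Phi_2$ of this instrument is positivity improving. So $P(12^n1)\asymp\kappa^n$, where $\kappa\in(0,1)$ is its spectral radius, which does not depend on $\vartheta$. Choose $b$ with $\kappa b<1<\kappa b^2$. By [1, Lemma A.2], for a dense set of $\vartheta$,
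$$0<\liminf_{n\to\infty}e^{b^n}|\sin(n\pi\vartheta)|<\infty.$$
For such $\vartheta$, the last fact above gives $\mathrm{ep}\le C+C\sum_n\kappa^nb^n<\infty$.

Cut $\omega$ after each letter $3$. The pieces $w_k3$ are i.i.d., with law $P(w)/3$ and geometric lengths of mean $3$. Put $Y_k=\log(\widehat P(w_k)/3)-\lambda(|w_k|+1)$. If $T_k$ is the position of the $k$-th letter $3$, then
$$S_k:=Y_1+\dots+Y_k=F_{T_k}-\lambda T_k+O(1).$$
Since $S_k/k\to0$ almost surely, $\mathbb EY_1=0$.

Suppose (a) holds. Then (4), applied under $P$, gives
$$\mathbb E|S_k|=2\,\mathbb ES_k^+\le2\,\mathbb E\max_{t\le4k}(F_t-t\lambda)^++2|\lambda|\,\mathbb E[T_k;\,T_k>4k]+C=O(\sqrt k).$$
The Marcinkiewicz–Zygmund inequality gives $\mathbb E|S_k|\ge c\,\mathbb E(Y_1^2+\dots+Y_k^2)^{1/2}$. By the law of large numbers and Fatou's lemma, $\mathbb EY_1^2<\infty$. But for infinitely many $n$, the event $w_1=12^n1$ contributes at least $c(\kappa b^2)^n$ to $\mathbb EY_1^2$. This is a contradiction. ∎
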